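# A sharp law for the latent dimension of ferroelectric domain wall images

Claude

*Autonomous unpublished manuscript*

Autoencoders trained on piezoresponse force microscopy (PFM) movies have been observed to use one latent variable for small sampling windows and two for larger ones. This observation is extended here to an asymptotically exact law for all continuous autoencoders and any number of walls. Suppose that the wall curvature $\kappa$ is bounded by $1/\rho$ and that walls must be located to within $\varepsilon$. Then $(1+o(1))\,C/\sqrt{8\rho\varepsilon}$ latent variables are necessary and sufficient, where $C$ is the supremum of $\int\sqrt{1-\rho^2\kappa^2}\,ds$ over the wall configurations in the window. For small windows, $m$ variables and an angle suffice up to the radius $(m-1+\sqrt2)\sqrt{2\rho\varepsilon}$, and the first two can be chosen to measure the degree of switching and the curvature. Separation into a continuous angle and invariant content is possible below a critical window size and impossible above it.

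---

Ferroelectric memories, actuators and domain wall devices all rely on the motion of domain walls.[1] PFM can follow this motion frame by frame,[2] and the resulting movies call for compact descriptors of the local domain structure.

Kalinin, Steffes, Liu, Huey and Ziatdinov obtained such descriptors from a rotationally invariant variational autoencoder (rVAE).[3,4] For a lead zirconate titanate film, they found one active content variable in small windows and two in large windows. They interpreted these as the degree of switching and a "complexity" related to wall curvature. Later work applied invariant autoencoders to pinning and to other imaging problems,[5,6] and a recent theory describes the organization of VAE latent spaces for prototype data.[7]

However, these studies do not determine how many variables a window requires, or what its complexity is. Topological arguments show that autoencoders can be forced to fail.[8-10] Entropy estimates for smooth boundaries involve the exponent $\varepsilon^{-1/2}$, but give no sharp constant.[11] Exact dimensions are known from the theory of widths for functions on an interval with a bounded derivative.[12-14] A domain pattern is harder, since the number, position and direction of its walls are unknown and must share one continuous code. To our knowledge, no sharp count has been available for this problem.

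Here, we derive the count and construct an encoder that attains it. The solution yields an intrinsic definition of complexity, and it identifies the window sizes at which successive latent variables become necessary.

As a model system, we take two-phase patterns $u:\mathbb R^2\to\{\pm1\}$ with wall $\Gamma_u$. Let $d_u$ be the signed distance to the wall, positive in the switched phase $u=+1$, and let $\nu$ be the normal pointing into that phase. A graph $y=h(x)$ with the switched phase above it has curvature $\kappa=h''/(1+h'^2)^{3/2}$. Fix lengths $0<w\le\rho$. A pattern is *admissible* if

(i) its wall is a possibly empty union of embedded $C^{1,1}$ curves with $|\kappa|\le1/\rho$ almost everywhere, and

(ii) at each wall point, the two tangent open discs of radius $w$ lie one in each phase.

Physically, $\rho$ is the wall tension divided by the largest pressure on the wall, and $2w$ is the width of the narrowest stripe domain. Let $K$ be the set of admissible patterns, with local $L^1$ convergence. We use the following standard properties of sets of positive reach.[15,16]

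**(G1)** Condition (ii) is equivalent to $|(p'-p)\cdot\nu(p)|\le|p'-p|^2/2w$ for all wall points $p,p'$. Normal segments of half-length $w$ are disjoint, so the wall length in a bounded set is uniformly bounded. Where $|d_u|<w$, the nearest wall point is unique, $\nabla d_u$ is the normal there, and the Hessian of $d_u$ has norm at most $1/(\rho-|d_u|)$.

**(G2)** A disc of radius less than $w$ meets the wall in at most one arc, of length less than $\pi w$. In a disc much smaller than $w$, this arc is a graph over its tangent.

**(G3)** By the Arzelà–Ascoli theorem, $K$ is compact, and convergence in $K$ implies $C^1$ convergence of the local graphs. Hence truncated distances depend continuously on $u$, as do integrals of compactly supported continuous functions against $ds$ and $\kappa\,ds$.

Let $F\subset K$ be a compact family and $W$ a compact window. An autoencoder with $N$ latent variables consists of continuous maps $E:F\to\mathbb R^N$ and $D:\mathbb R^N\times W\to\mathbb R$. It has *accuracy* $\varepsilon$ if $D(E(u),z)$ has the sign of $u(z)$ whenever $u\in F$, $z\in W$ and $|d_u(z)|\ge\varepsilon$. Write $N(F,W,\varepsilon)$ for the least such $N$.

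This definition covers any VAE read out through its posterior mean, with angles and offsets counted among the variables. The encoder may look beyond $W$, which only strengthens the lower bounds. The optimal encoder of Theorem 1 needs only an arbitrarily thin fixed margin.

Two patterns are in *conflict* if $d_u(z)\ge\varepsilon$ and $d_v(z)\le-\varepsilon$ for some $z\in W$. An encoder admits a decoder of accuracy $\varepsilon$ exactly when it never gives conflicting patterns the same code. Indeed, the two compact sets $\{(E(u),z):\pm d_u(z)\ge\varepsilon\}$ are then disjoint, and a continuous function separates them. We define the *complexity* of $u$ in a region $A$ as

$$C(u,A)=\int_{\Gamma_u\cap A}\sqrt{1-\rho^2\kappa^2}\;ds. \tag{1}$$

**Theorem 1.** *For every compact family $F\subset K$ and compact window $W$,*

$$\sup_{u\in\operatorname{int}F}C(u,\operatorname{int}W)\le\liminf_{\varepsilon\to0}\sqrt{8\rho\varepsilon}\,N(F,W,\varepsilon)\le\limsup_{\varepsilon\to0}\sqrt{8\rho\varepsilon}\,N(F,W,\varepsilon)\le\sup_{u\in F}C(u,W), \tag{2}$$

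*where the interior of $F$ is taken in $K$.*

**Corollary.** *Let $W_r$ be the closed disc of radius $r$, and let $C(r)=\sup_{u\in K}C(u,W_r)$. Then $\sqrt{8\rho\varepsilon}\,N(K,W_r,\varepsilon)\to C(r)$ for all $r<w$ and for all but countably many other $r$. Moreover,*

$$C(r)=2r\quad(r<w),\qquad \frac{\pi r^2}{2w}\le C(r)\le\frac{\pi(r+w)^2}{2w}\quad(\text{all }r).$$

The latent dimension therefore grows linearly with window size at first and quadratically later, with exact prefactors in both regimes. Curvature *lowers* the cost per unit length, because a wall that is already bent has less room to ripple. This is the opposite of polygonal approximation of a given curve, whose cost is proportional to $\int\sqrt{|\kappa|}\,ds$.[17]

*Proof of the Corollary.* The function $C(r)$ is nondecreasing, and the two ends of (2) agree wherever it is continuous.

For $r<w$, the window contains one arc, of length $L<\pi\rho$. Let $\vartheta(s)$ be its tangent angle, measured from the mean value. Wirtinger's inequality gives $\int\vartheta^2\le(L/\pi)^2\int\kappa^2\le\rho^2\int\kappa^2$. Hence

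$$C(u,W_r)\le L-\frac{\rho^2}2\int\kappa^2ds\le L-\frac12\int\vartheta^2ds\le\int\cos\vartheta\,ds\le2r,$$

with equality for a straight wall through the center.

For general $r$, stripes of width $2w$, averaged over translations, have wall length $\pi r^2/2w$ in the window. Conversely, the disjoint normal segments of (G1) sweep an area equal to $2w$ times the wall length, and they lie in $W_{r+w}$. ∎

The proof of Theorem 1 uses two one-dimensional tools. The first is the classical Moreau envelope,[18] which we use to center the range of allowed curvatures on the curvature of a given wall. Below, $\|\cdot\|$ is the supremum norm.

**Lemma 1.** *Let $h\in C^{1,1}(\mathbb R)$, with $1+th''$ bounded below by a positive constant. Define $H=T_th$ by*

$$X_h(x)=x+th'(x),\qquad H(X_h(x))=h(x)+\tfrac t2h'(x)^2.$$

*Then, at corresponding points, $H'=h'$ and $H''=h''/(1+th'')$, and $T_{-t}H=h$. If $G=T_tg$ for another such function $g$, then $g(x)-h(x)$ lies between the values of $G-H$ at $X_g(x)$ and $X_h(x)$. In particular, $\|G-H\|=\|g-h\|$.*

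*Proof.* The map $X_h$ is an increasing bi-Lipschitz bijection, and $dH=h'(1+th'')dx=h'dX$. This gives both derivatives and the inverse.

For $t>0$, the function $X\mapsto H(X)-(X-x)^2/2t$ is concave, with maximum $h(x)$ at $X_h(x)$. Comparing it with the same function for $G$ gives

$$(G-H)(X_h(x))\le g(x)-h(x)\le(G-H)(X_g(x)).$$

For $t<0$, use minima. Applying the result to both $T_t$ and $T_{-t}$ gives equality of the norms. ∎

The second tool is the second-order case of Tikhomirov's perfect spline argument.[12,13] We include its short proof.

**Lemma 2.** *Let $x_1<\dots<x_n$, $n\ge2$, have spacing $\delta$. Extend $[x_1,x_n]$ by $(\sqrt2-1)\delta/2$ at each end, to an interval $J$ of length $(n-2+\sqrt2)\delta$.*

*(a) If $|g''|\le b$, the piecewise linear interpolant of $g$ at the nodes, continued linearly at the ends, has error at most $b\delta^2/8$ on $J$.*

*(b) The $C^1$ piecewise quadratic functions on $J$ with breakpoints $x_2,\dots,x_{n-1}$ form a space of dimension $n+1$, on which $\|s''\|\le8\|s\|/\delta^2$.*

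*Proof.* Let $P(x)=(-1)^i(x-x_i)(x_{i+1}-x)/2$ on $[x_i,x_{i+1}]$, and continue the outer parabolas to the ends of $J$. Then $P$ belongs to the space in (b), and $|P''|=1$. It attains its extreme values $\pm\delta^2/8$ alternately at $n+1$ points, namely the midpoints and the ends of $J$. The interpolation error in (a) is at most $b|P|$.

If (b) failed, some $s$ with $\|s\|<\delta^2/8$ would have $s''=P''$ on one piece. Then $P-s$ would alternate in sign at $n+1$ points, so $(P-s)''$ would take $n-1$ alternating nonzero values. But this step function has only $n-1$ steps, and one of them is zero. ∎

We now set $\rho=1$ by rescaling. For the lower bound we build a large sphere of admissible patterns whose antipodal points are in conflict. This use of the Borsuk–Ulam theorem follows Ref. [14].

*Proof of the lower bound in Theorem 1.* Take $u\in\operatorname{int}F$. Dilation by $1+\gamma$ keeps $u$ in $\operatorname{int}F$ for small $\gamma$. By Fatou's lemma, it lowers $C(u,\operatorname{int}W)$ by at most $o(1)$ as $\gamma\to0$. We may therefore assume that $|\kappa|\le1/(1+\gamma)$ and that (ii) holds with radius $(1+\gamma)w$. Let $\tau$ be small, with constants in $O(\tau)$ allowed to depend on $u$ and $\gamma$.

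By the Lebesgue differentiation and Vitali covering theorems, we can choose finitely many disjoint closed wall arcs in $\operatorname{int}W$ with the following properties. Each is shorter than $\tau$ and than its distance to $\partial W$. Each is the graph of a function $h_j$ over an interval $I_j$ of a tangent line. For some $|c_j|\le1/(1+\gamma)$, the mean of $|h_j''-c_j|$ on $I_j$ is below $\tau$. Finally,

$$\sum_j|I_j|\sqrt{1-c_j^2}\ge C(u,\operatorname{int}W)-O(\tau).$$

Replace $h_j$ by the cubic with the same end values and slopes. Its second derivative is the $L^2$ projection of $h_j''$ onto affine functions, and so differs from $c_j$ by at most $4\tau$ everywhere. Continue this cubic linearly outside $I_j$, and set $H_j=T_{-c_j}h_j$. The interval $I_j$ maps to an interval $I_j^*$, with

$$|I_j^*|=(1-c_j^2)|I_j|(1+O(\tau)),\qquad H_j''=\frac{c_j}{1-c_j^2}+O(\tau)\ \text{ on }I_j^*.$$

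By Lemma 1, the condition $|h''|\le1$ corresponds exactly to

$$\Big|H''-\frac{c_j}{1-c_j^2}\Big|\le\frac1{1-c_j^2}.$$

Thus there is $b_j=(1-O(\tau))/(1-c_j^2)$ with the following property. If $s_j\in C^{1,1}(\mathbb R)$ is supported in $I_j^*$ and $|s_j''|\le b_j$, then the graph of $T_{c_j}(H_j+s_j)$ has curvature at most 1 and coincides with that of $h_j$ outside $I_j$.

Put $\varepsilon'=(1+\tau)\varepsilon$. Let $S_j$ consist of the $C^1$ quadratic splines of mesh $\sqrt{8\varepsilon'/b_j}$ that are supported in $I_j^*$. Its dimension is the number of mesh intervals in $I_j^*$, up to a bounded error. Hence $S=\bigoplus_jS_j$ satisfies

$$\dim S\ge\frac{C(u,\operatorname{int}W)-O(\tau)}{\sqrt{8\varepsilon}}$$

for small $\varepsilon$. On the sphere $\max_j\|s_j\|=\varepsilon'$, Lemma 2(b) gives $|s_j''|\le b_j$, and consequently $|s_j'|=O(\sqrt\varepsilon)$. Replacing each arc by the graph of $T_{c_j}(H_j+s_j)$ defines a pattern $u_s$, continuously in $s$.

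These patterns are admissible. The replacement moves wall points and normals by $O(\tau)$. The inequality in (G1) is automatic for pairs at distance at least $2w$. For other pairs at distance at least $w/10$, it held with a margin proportional to $\gamma$, so it persists for small $\tau$. Closer pairs lie on one short arc, by (G2) for the original wall. That arc has curvature at most $1\le1/w$, and so cannot enter its tangent discs of radius $w$. For small $\tau$, all the $u_s$ also lie in $F$.

If $N<\dim S$, the Borsuk–Ulam theorem gives $s$ with $E(u_s)=E(u_{-s})$. By the norm identity in Lemma 1, the two walls have vertical separation $2\varepsilon'$ somewhere over one of the $I_j$. Their slopes there are $O(\tau)$. The midpoint is therefore at distance at least $\varepsilon'(1-O(\tau^2))>\varepsilon$ from both walls, and it lies in opposite phases of the two patterns. This is a conflict, so $N\ge\dim S$. Now let $\varepsilon$, $\tau$ and $\gamma$ tend to zero, in that order. ∎

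The matching encoder samples the transformed wall at equal intervals. The difficulty is to do so continuously in $u$, without reserving variables for walls that are absent.

*Proof of the upper bound in Theorem 1.* Write $C^*=\sup_FC(u,W)$ and fix $\eta\in(0,1)$. We choose small constants $\ell$, $\sigma$ and $\mu$ in that order, all independent of $u$ and $\varepsilon$.

*Step 1: a continuous choice of transform.* For $|\kappa|\le1$, the function

$$f(\phi,\kappa)=\cosh\phi-\kappa\sinh\phi=\tfrac12(1-\kappa)e^{\phi}+\tfrac12(1+\kappa)e^{-\phi}$$

is convex in $\phi$, with infimum $\sqrt{1-\kappa^2}$. Therefore

$$C(u,W)=\inf_{\phi,\chi}\Phi(u;\phi,\chi),\qquad\Phi(u;\phi,\chi)=\int_{\Gamma_u}\chi\,f(\phi,\kappa)\,ds. \tag{3}$$

Here $\phi$ ranges over continuous functions on the plane, and $\chi$ over continuous cutoffs that equal 1 near $W$ and are supported in the allowed margin. To approach the infimum, take $\tanh\phi=a\kappa$ with $a\uparrow1$, approximate $\phi$ by continuous functions, and shrink the support of $\chi$.

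Each $\Phi$ is continuous in $u$ by (G3). By compactness, there are finitely many pairs $(\phi_q,\chi_q)$ such that every $u\in F$ has $\Phi(u;\phi_q,\chi_q)<C^*+\eta$ for some $q$. Let $\lambda_q(u)$ be the positive parts of $C^*+\eta-\Phi(u;\phi_q,\chi_q)$, normalized to sum to one, and set $\phi_u=\sum_q\lambda_q(u)\phi_q$. Let $W'$ be a compact neighborhood of $W$ on which all $\chi_q=1$. Convexity gives

$$\int_{\Gamma_u\cap W'}f(\phi_u,\kappa)\,ds\le C^*+\eta\qquad(u\in F). \tag{4}$$

The functions $\phi_u$ are uniformly bounded and equicontinuous on $W'$.

*Step 2: cells and charts.* Cover $W$ by finitely many open discs $B_j$ of radius $\ell\ll w$, with centers $a_j\in W$. Define the cells $Q_j=(W\cap\overline B_j)\setminus\bigcup_{i<j}B_i$. Let $Q_j^\sigma$ be the $\sigma$-neighborhood of $Q_j$, where $4\sigma<\ell$.

A point in two of the sets $Q_j^{4\sigma}$ lies within $4\sigma$ of one of the circles $\partial B_j$. No wall can follow such a circle. Indeed, along a wall $p(s)$ within $2\ell$ of $a_j$, the second derivative of $|p(s)-a_j|^2$ is at least $2-4\ell\ge1$. The wall length within $4\sigma$ of each circle is therefore $O(\sqrt\sigma)$, uniformly in $u$.

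When $|d_u(a_j)|<4\ell$, use coordinates centered at the wall point nearest to $a_j$, with the $y$ axis along $\nu$. For $|x|\le8\ell$, the local wall is a graph $h_j$ with $h_j'=O(\ell)$ and $h_j''=\kappa+O(\ell^2)$. Continue it linearly, so that $|h_j''|\le k$ for a constant $k=1+O(\ell^2)$. Set

$$t_j=-\tanh\phi_u(a_j),\qquad H_j=T_{t_j}h_j,\qquad b_j=\frac k{1-t_j^2k^2},\qquad\delta_j=\sqrt{\frac{8(1-\eta)\varepsilon}{b_j}}.$$

For small $\ell$, the quantity $k|t_j|$ is bounded away from 1. By Lemma 1, $H_j''$ lies in $[-k/(1-t_jk),\,k/(1+t_jk)]$, an interval of length $2b_j$. Along the wall within $2\ell$ of $a_j$, equicontinuity gives, for small $\ell$,

$$\sqrt{b_j}\,dX=\sqrt{b_j}\,(1+t_jh_j'')\,dx\le\big(f(\phi_u,\kappa)+\eta\big)\,ds. \tag{5}$$

Let $p_{ji}(u)$ be the point of the graph with $X=i\delta_j$, $i\in\mathbb Z$. If it lies in $Q_j^{3\sigma}$ and $\varepsilon$ is small, the whole arc up to the next node lies in $Q_j^{4\sigma}$. Choose $\sigma$ so that the overlaps contribute at most $\eta$ to the sum over $j$ of the integrals of (5). Then (4) gives

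$$\#\{(j,i):p_{ji}(u)\in Q_j^{3\sigma}\}\le n:=\left\lceil\frac{C^*+(2+L)\eta}{\sqrt{8(1-\eta)\varepsilon}}\right\rceil, \tag{6}$$

where $L$ bounds the wall length in the allowed margin together with $W$.

*Step 3: the code.* Let $\psi$ be continuous, equal to 1 on $[0,\sigma]$ and to 0 on $[2\sigma,\infty)$. Put

$$y_{ji}(u)=\psi\big(\operatorname{dist}(p_{ji}(u),Q_j)\big)\,H_j(i\delta_j).$$

This vanishes when $2\ell\le|d_u(a_j)|<4\ell$, and we set it to zero for larger distances. Thus $y(u)$ is continuous on $F$ and has a fixed finite index set. Let $V$ be a Vandermonde matrix with $n$ rows and one column per index. As in sparse recovery,[19] we use the fact that any $n$ of its columns are linearly independent.

The encoder is $E(u)=(G(u),Vy(u))$. Its coarse part $G$ lists:

- the numbers $\lambda_q(u)$;
- the values of $d_u$, truncated at $\pm5\ell$, at the centers $a_j$ and on a fine finite net of the $20\ell$-neighborhood of $W$;
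- the vectors $(4\ell-|d_u(a_j)|)_+\nabla d_u(a_j)$.

If $G(u)=G(v)$, the two patterns have the same charts and the same $t_j$ and $\delta_j$. We take the net fine enough that their truncated distances on $W$ then differ by at most $\mu$, and so do their graphs and slopes for $|x|\le8\ell$. This is possible because distances are 1-Lipschitz and second derivatives are bounded.

Since $1+t_jh_j''$ is bounded below, corresponding nodes $p_{ji}(u)$ and $p_{ji}(v)$ near $Q_j$ are then $O(\mu)$ apart. We choose $\mu$ so that all $O(\mu)$ terms are much smaller than $\sigma$. The dimension of $G$ does not depend on $\varepsilon$.

*Step 4: absence of conflicts.* Suppose that $E(u)=E(v)$. Both $y(u)$ and $y(v)$ are supported in the index set counted in (6) for $u$. Hence $Vy(u)=Vy(v)$ implies $y(u)=y(v)$.

Suppose also that $d_u(z)\ge\varepsilon$ and $d_v(z)\le-\varepsilon$ at a point $z\in Q_j$. Both distances are at most $\mu$ in magnitude, so chart $j$ is defined. Writing $z=(x,y)$ in that chart, we have $h_j^v(x)-h_j^u(x)\ge2\varepsilon$. By Lemma 1, $H_j^v-H_j^u\ge2\varepsilon$ at the value of $X$ that corresponds to $x$ for one of the two patterns.

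For both patterns, the two nodes adjacent to this $X$ lie within $O(\mu+\sqrt\varepsilon)$ of $z$. Their weights $\psi$ thus equal 1, and $H_j^v-H_j^u$ vanishes at both nodes. Its second derivative is at most $2b_j$ in magnitude, so between the nodes

$$|H_j^v-H_j^u|\le 2b_j\delta_j^2/8=2(1-\eta)\varepsilon,$$

a contradiction. Therefore $N\le n+\dim G$. Letting $\varepsilon\to0$ and then $\eta\to0$ proves (2). ∎

We next turn to the rVAE architecture and the meaning of its first variables. An *invariant autoencoder* on $W_r$ has a continuous rotation-invariant content code $E:K\to\mathbb R^m$ and an angle $\alpha(u)\in S^1$. Its output is the image $D(E(u),\cdot)$ rotated by $\alpha(u)$. The angle must be continuous on the set of patterns whose wall meets the window, and may jump elsewhere. Offset variables, if used, count toward $m$.

**Theorem 2.** *Fix $m\ge1$. As $r/w\to0$, the infimum of the accuracies attainable by invariant autoencoders with $m$ content variables is*

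$$\varepsilon_m(r)=\frac{r^2}{2\rho\,(m-1+\sqrt2)^2}\,\big(1+O(r/\rho)\big).$$

*The lower bound holds even without invariance of the content.*

*Proof.* Apply Lemma 2 with $n=m+1$ and $J=[-r,r]$, so that $\delta=2r/(m-1+\sqrt2)$.

For the lower bound, take the splines of Lemma 2(b) with $\|s\|=\delta^2/8\rho$ and continue them linearly. Since $|s''|\le1/\rho$, the patterns switched on $\{y>s(x)\}$ are admissible. They form a sphere of dimension $m+1\ge2$, on which the angle lifts to a continuous real function. By the Borsuk–Ulam theorem, some $s$ and $-s$ share both angle and content. Let $|s|$ be maximal on $J$ at $x^*$. The slopes are $O(r/\rho)$, so the point $(x^*,0)$ lies in opposite phases, at distance $(\delta^2/8\rho)(1-O(r^2/\rho^2))$ from both walls.

For the upper bound, first let $|d_u(0)|<4r$. By (G1), $\nabla d_u$ varies by $O(r/\rho)$ across the window. For a unit vector $e$, the difference $d_u(x_ne)-d_u(-x_ne)$ equals $2x_n(\nabla d_u(0)\cdot e+O(r/\rho))$, and its angular derivative obeys the corresponding estimate. It therefore has exactly two zeros, which are opposite and simple.

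Take the $x$ axis along the zero for which $\partial_yd_u>0$. This defines a continuous angle that rotates with the pattern. In this frame, $g(x)=d_u(x,0)$ satisfies $g(x_1)=g(x_n)$ and $|g''|\le1/(\rho-5r)$. Hence $\partial_xd_u=O(r/\rho)$ on the window. Since $|\nabla d_u|=1$,

$$d_u(x,y)=g(x)+y+O(r^3/\rho^2).$$

Let $\zeta_1$ be $g(x_1)$ truncated at $\pm2r$. For $2\le i\le m$, let $\zeta_i=\chi(\zeta_1)(g(x_i)-g(x_1))$, where $\chi$ is a continuous cutoff equal to 1 on $[-3r/2,3r/2]$ and to 0 at $\pm2r$. These variables are invariant. They equal $(\pm2r,0,\dots,0)$ once $|d_u(0)|\ge3r$, so they extend continuously to $K$.

The decoder outputs $\hat g(x)+y$, where $\hat g$ linearly interpolates the values $\zeta_1,\zeta_1+\zeta_2,\dots,\zeta_1+\zeta_m,\zeta_1$ at the nodes. If $|\zeta_1|>3r/2$, both this output and $u$ have the sign of $\zeta_1$ throughout the window. Otherwise, Lemma 2(a) shows that the output differs from $d_u$ by at most $\delta^2/8(\rho-5r)+O(r^3/\rho^2)$. ∎

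This encoder reads a concentric disc of radius $O(r)$, and its variables have direct meanings. With $\xi=\zeta_1/r$ truncated to $[-1,1]$, the degree of switching of Ref. [3] is

$$D_s=\frac{A_s-A_{us}}{A_s+A_{us}}=\frac2\pi\Big(\arcsin\xi+\xi\sqrt{1-\xi^2}\Big)+O(r/\rho),$$

where $A_s$ and $A_{us}$ are the switched and unswitched areas. For $m=2$, and with a wall in the window, $\zeta_2$ is a second difference of $g$. To leading order it equals $\delta^2/2$ times a weighted mean of the curvature.

At fixed accuracy $\varepsilon\ll w^2/\rho$, one content variable thus suffices up to $r_1\simeq2\sqrt{\rho\varepsilon}$, and two suffice up to $r_2\simeq(2+\sqrt2)\sqrt{\rho\varepsilon}$. Further thresholds follow with spacing $\sqrt{2\rho\varepsilon}$. The change from one to two variables is the first step of an evenly spaced sequence.

For larger windows, the separation of angle from content eventually fails. Symmetric images are known to obstruct this separation,[10] and the present model locates the onset exactly.

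**Theorem 3.** *If $r<w$, the least number of content variables of an invariant autoencoder with accuracy $\varepsilon$ is $(1+o(1))\,r/\sqrt{2\rho\varepsilon}$ as $\varepsilon\to0$. If $r>w$ and $\varepsilon\le\min(w,r-w)$, no invariant autoencoder has accuracy $\varepsilon$, whatever the number of content variables.*

*Proof.* Let $r<w$. For the lower bound, use the sphere from the proof of Theorem 1, built around a straight wall through the center. The angle lifts to one real variable on this sphere, so $m+1\ge\dim S$.

For the upper bound, choose $r<r'<r''<w$. When $|d_u(0)|<w$, let the angle be the direction of $\nabla d_u(0)$, and let $u^\circ$ be $u$ rotated back by this angle. The content consists of $d_u(0)$, truncated at $\pm w$, and $\chi(d_u(0))E(u^\circ)$. Here $E$ is the encoder of Theorem 1, and the cutoff $\chi$ equals 1 on $[-r',r']$ and 0 outside $(-r'',r'')$. Equal contents imply either equal codes $E(u^\circ)$ or uniform windows of the same sign. There are thus no conflicts in the rotated frame, and a decoder exists. The Corollary gives the count.

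Now let $r>w$. Rotate the stripe $\{|y|<w\}$ through angles $\theta\in[0,\pi]$. This is a closed loop in $K$, along which the content has a constant value $c$. The angle $\alpha$ changes by a multiple of $2\pi$, so $\theta-\alpha$ changes by an odd multiple of $\pi$. The single image $D(c,\cdot)$ must therefore reproduce the stripe in every orientation. But the point $(r,0)$ has signed distance $w$ for the horizontal stripe and $-(r-w)$ for the vertical one, which is a conflict. ∎

Beyond this radius, a trained rVAE must lose accuracy on some patterns or allow orientation to enter its content variables. An unrestricted encoder still attains the law (2).

The same law describes switching pathways. By (3), $C(\cdot,W)$ is upper semicontinuous. If the wall of $u$ meets $\partial W$ in zero length, both ends of (2) therefore tend to $C(u,W)$ as a closed neighborhood $F$ shrinks to $u$. Hence $C(u,W)/\sqrt{8\rho\varepsilon}$ is the local latent dimension at that state, and it does not depend on the choice of latent coordinates.

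For a straight front at distance $b$ from the window center, $C=2\sqrt{r^2-b^2}$, which peaks at half switching. For isolated circular domains of radii $R_i$ inside the window, $C=2\pi\sum_i\sqrt{R_i^2-\rho^2}$. More generally, let closed walls advance by a common normal distance $a$, remaining admissible and inside the window. Then $ds$ is multiplied by $1+a\kappa$ while $\kappa\,ds$ is unchanged, so

$$C(a)=\int\sqrt{\big(1+(a+\rho)\kappa\big)\big(1+(a-\rho)\kappa\big)}\;ds.$$

This is concave in $a$, since the integrand is a geometric mean of nonnegative affine functions. An accelerating rise in complexity therefore rules out growth of such domains at a common constant speed.

To summarize, the latent dimension of a domain pattern is fixed to leading order by the geometric integral (1). The lower bound applies to every continuous architecture, and the construction attains it for any number of walls. The one- and two-variable regimes reported in Ref. [3] correspond to the first two terms of an explicit sequence of thresholds. The narrowest stripe sets the largest window in which angle and content can be separated.

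These are worst-case results for an idealized model. The model excludes cusps, the instants of nucleation and coalescence, and intermediate contrast from ferroelastic domains. The theorems do not assert that training finds the optimum or that the optimal code is well conditioned, and we have not fitted the thresholds to measurements. Since only wall geometry enters, the results apply equally to magnetic domains and other two-phase images that satisfy (i) and (ii).

**Data and code availability:**

This work is analytical. No data or code were generated.
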